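\documentclass[1p]{elsarticle}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newproof{proof}{Proof}

\begin{document}
\title{A short proof that graphs of large minimum degree decompose into three locally irregular subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph is \emph{locally irregular} if none of its edges joins two vertices of equal degree.
Przyby{\l}o [Electron. J. Combin. 23(2) (2016) P2.31] showed that the edges of any graph of minimum degree
at least $10^{10}$ can be split among three locally irregular subgraphs.
His argument relies on the Lov\'asz Local Lemma, the Chernoff Bound and a theorem on degree constrained subgraphs.
We give a short, deterministic and self-contained proof, valid already for minimum degree $10^4$.
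We first remove one locally irregular subgraph so that the rest is $34$-colourable and still has large minimum degree.
We then show that every $k$-colourable graph of minimum degree at least $64k+32$
splits into two locally irregular subgraphs.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, graphs are finite and have no loops or multiple edges.
A graph is called \emph{locally irregular} if the two ends of each of its edges have different degrees.
A \emph{decomposition} of $G=(V,E)$ \emph{into $k$ locally irregular subgraphs} is a partition
$E=E_1\cup\ldots\cup E_k$ for which all the graphs $(V,E_i)$ are locally irregular,
and $G$ is \emph{decomposable} if it has such a decomposition for some $k$.

These notions were introduced by Baudon, Bensmail, Przyby{\l}o and Wo\'zniak~\cite{BBPW}.
They grew out of the 1-2-3 Conjecture of Karo\'nski, {\L}uczak and Thomason~\cite{KLT},
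now a theorem of Keusch~\cite{Keusch}, and are close to the edge colourings
distinguishing neighbours by multisets, studied by Addario-Berry, Aldred, Dalal and Reed~\cite{AADR}.
It was conjectured in~\cite{BBPW} that three subgraphs suffice for every decomposable graph.
Sedlar and \v{S}krekovski~\cite{SS1} found one connected graph, the \emph{bow-tie}, that needs four,
and amended the statement as follows~\cite{SS2}.
\begin{conjecture}\label{conj}
Apart from the bow-tie, every connected decomposable graph has a decomposition into three locally irregular subgraphs.
\end{conjecture}
A first general upper bound, $328$, was obtained by Bensmail, Merker and Thomassen~\cite{BMT}.
It was reduced to $220$ by Lu\v{z}ar, Przyby{\l}o and Sot\'ak~\cite{LPS},
and recently to $18$ by Lintzmayer, Mota, Sambinelli and dos Santos~\cite{LMSS}.
The conjectured value was reached in~\cite{BBPW} for $d$-regular graphs with $d\geq 10^7$,
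and then by Przyby{\l}o~\cite{P16} for all graphs with large degrees.
\begin{theorem}[\cite{P16}]\label{old}
If $\delta(G)\geq 10^{10}$, then $G$ has a decomposition into three locally irregular subgraphs.
\end{theorem}
Later he showed that four subgraphs suffice for $d$-regular graphs with $d\geq 54000$, see~\cite{P24}.

The proof of Theorem~\ref{old} in~\cite{P16} prescribes random residues for the degrees in the subgraphs,
with moduli that vary from vertex to vertex.
The edges at which these residues may clash are controlled by the Chernoff Bound and the general Local Lemma,
and the residues are realized by a theorem of Addario-Berry, Dalal, McDiarmid, Reed and Thomason~\cite{ADMRT}.
We present a proof which needs none of these tools and gives a stronger statement.
\begin{theorem}\label{main}
If $\delta(G)\geq 10^{4}$, then $G$ has a decomposition into three locally irregular subgraphs.
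\end{theorem}
The idea is to spend the first subgraph on bringing the chromatic number down to a constant.
After that a single constant modulus serves all vertices, and the Chinese Remainder Theorem
makes the other two subgraphs locally irregular at once.
No clashes arise, and the degrees of adjacent vertices in $G$ never have to be compared.

Several ingredients are borrowed.
Encoding a proper vertex colouring in pairs of consecutive residues of degrees comes from~\cite{ADMRT,ADR}.
Passing to subgraphs of smaller chromatic number is the strategy of~\cite{P24},
where it is carried out at random, for regular graphs and with four subgraphs.
Our first step is closest to~\cite{LMSS}.
There the edges inside the parts of a maximum $6$-cut are completed, by edges of the cut,
to three locally irregular subgraphs, which leaves a $6$-colourable graph.
Maximum cuts also underlie~\cite{Keusch}.
The sources of our lemmas are given in Section~\ref{tools}.

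All subgraphs below are spanning.
We write $H_1\cup H_2$ for the graph with the edges of both $H_1$ and $H_2$,
and $G-E(H)$ for the graph left after deleting the edges of $H$ from $G$.
The degree of $v$ in $H$ is denoted by $d_H(v)$, and $d(v)$ stands for $d_G(v)$.
Given real weights $w$ on the edges of a graph, $s_w(v)$ is the total weight of the edges incident with $v$.

\section{Tools}\label{tools}
We begin with two classical facts, see Lov\'asz~\cite{Lovasz} and Hoffman and Kruskal~\cite{HK}, respectively.
Their proofs are recalled for completeness.

\begin{lemma}\label{partition}
For every graph $G=(V,E)$ and integer $k\geq 1$ there is a map $c:V\to\{0,\ldots,k-1\}$
such that each vertex $v$ has at most $d(v)/k$ neighbours $u$ with $c(u)=c(v)$.
\end{lemma}
\begin{proof}
Take $c$ with the fewest monochromatic edges.
Some colour occurs at most $d(v)/k$ times among the neighbours of $v$.
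If $c(v)$ occurred more often, recolouring $v$ would decrease the number of monochromatic edges. $\Box$
\end{proof}

\begin{lemma}\label{rounding}
For every bipartite graph $F$ and every $w:E(F)\to[0,1]$ there is a subgraph $F'$ of $F$ with
$\lfloor s_w(v)\rfloor\leq d_{F'}(v)\leq\lceil s_w(v)\rceil$ for all vertices $v$.
\end{lemma}
\begin{proof}
Among all $z:E(F)\to[0,1]$ with $\lfloor s_w(v)\rfloor\leq s_z(v)\leq\lceil s_w(v)\rceil$ for every $v$,
take one with the fewest \emph{fractional} edges, that is, edges of weight other than $0$ and $1$.
Suppose such edges exist.
Then either they contain a cycle, necessarily even, or they form a forest and so contain a path between two of its leaves.
Along this cycle or path alternately add and subtract $\varepsilon$,
increasing $\varepsilon$ from $0$ until some weight reaches $0$ or $1$.
The sum $s_z(v)$ changes only if $v$ is an end of the path.
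Such a vertex meets just one fractional edge, so its sum does not move past an integer, and the required bounds still hold.
This contradicts the choice of $z$.
Hence $z$ takes only the values $0$ and $1$, and the edges of weight $1$ form $F'$. $\Box$
\end{proof}

The next lemma replaces the theorem on degree constrained subgraphs used in~\cite{P16}.
Its proof adapts Kalkowski's algorithm, see~\cite{KKP}, in which every processed vertex is kept within a small window of values.
Running this algorithm with fractional weights and rounding afterwards is an idea of Alon and Wei~\cite{AW}.

\begin{lemma}\label{degrees}
Let $F$ and $R$ be edge-disjoint graphs on a vertex set $V$, with $F$ bipartite, and let $m$ be a positive integer such that
$$d_F(v)\geq 4m\,(d_R(v)+1)\quad\text{for all } v\in V.$$
Then for every $r:V\to\mathbb{Z}$ there are a subgraph $F'$ of $F$ and a proper vertex colouring $t:V\to\mathbb{Z}$ of $R$
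such that for all $v\in V$:
\begin{itemize}
\item[(i)] $t(v)\equiv r(v)\pmod m$,
\item[(ii)] $d_{R\cup F'}(v)\in\{t(v),t(v)+1\}$,
\item[(iii)] $d_{F'}(v)\leq\lceil 3d_F(v)/4\rceil$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ and $Y$ be the sides of $F$.
We shall construct weights $w$ on the edges of $F$, and we call $\ell(v):=d_R(v)+s_w(v)$ the \emph{load} of $v$.
The values $t(v)$ are fixed one by one, first in $X$ and then in $Y$.
When the turn of $v$ comes, call an integer \emph{free} if it is congruent to $r(v)$ modulo $m$
and has not yet been assigned to a neighbour of $v$ in $R$.
A closed interval of length $d_F(v)/4$ contains at least $d_R(v)+1$ integers congruent to $r(v)$,
so \emph{every such interval contains a free integer}.
We shall always take $t(v)$ to be free, hence $t$ will be a proper colouring of $R$ satisfying (i).

For $x\in X$, give all edges of $F$ at $x$ a common weight from $[1/4,1/2]$.
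As this weight varies, $\ell(x)$ runs through a closed interval of length $d_F(x)/4$.
Choose the weight so that $\ell(x)$ is a free integer, and let $t(x)$ be this integer.
Once $X$ is processed, each edge of $F$ has received exactly one weight.
From then on we maintain
\begin{equation}\label{window}
t(v)\leq\ell(v)\leq t(v)+1\quad\text{for every processed vertex } v.
\end{equation}

Consider the next vertex $y\in Y$. Each edge $xy$ of $F$ still has its initial weight.
If $\ell(x)\leq t(x)+1/2$, allow this weight to increase by any amount up to $1/4$;
otherwise allow it to decrease by any amount up to $1/4$.
These edges lead to distinct vertices of $X$, so any combination of the allowed changes preserves~(\ref{window}).
Under these changes $\ell(y)$ runs through a closed interval of length $d_F(y)/4$.
Choose them so that $\ell(y)$ is a free integer, and let $t(y)$ be this integer.

At the end, (\ref{window}) holds for all vertices, and all weights lie in $[0,3/4]$ because each was changed at most once.
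Lemma~\ref{rounding} now yields a subgraph $F'$ satisfying (ii) and (iii). $\Box$
\end{proof}

\section{Proof of Theorem~\ref{main}}
\subsection{Notions}
By a \emph{large cut} of a graph $G=(V,E)$ we mean a pair $(\sigma,F)$, where $\sigma:V\to\{0,1\}$,
the bipartite graph $F$ consists of the edges $uv\in E$ with $\sigma(u)\neq\sigma(v)$, and
$$d_F(v)\geq d(v)/2\quad\text{for all } v\in V.$$
Every graph has a large cut, by Lemma~\ref{partition} with $k=2$.

\subsection{Construction of the first subgraph}
\begin{claim}\label{first}
Every graph $G$ with $\delta(G)\geq 544$ has a locally irregular subgraph $H_1$ such that
$G':=G-E(H_1)$ is $34$-colourable and $\delta(G')>\delta(G)/4-1$.
\end{claim}
\begin{proof}
Let $(\sigma,F)$ be a large cut of $G$.
Apply Lemma~\ref{partition} to $G-E(F)$ with $k=17$, obtaining a map $c$,
and let $R$ consist of the edges $uv$ of $G-E(F)$ with $c(u)=c(v)$.
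For every vertex $v$,
\begin{equation}\label{sparse}
d_R(v)\leq\frac{d(v)-d_F(v)}{17}\leq\frac{d_F(v)}{17}.
\end{equation}
Since $d_F(v)\geq 272=16\cdot 17$, this gives $16(d_R(v)+1)\leq d_F(v)$.
We may therefore apply Lemma~\ref{degrees} with $m=4$ and $r=2\sigma$.
Let $F'$ and $t$ be its output, and set $H_1:=R\cup F'$.

Every edge $uv$ of $H_1$ has $t(u)\neq t(v)$.
For an edge of $R$ this holds because $t$ is proper, and for an edge of $F'$ because $t\equiv 2\sigma\pmod 4$.
All values of $t$ are even, so the sets $\{t(u),t(u)+1\}$ and $\{t(v),t(v)+1\}$ are disjoint.
By (ii), $H_1$ is locally irregular.

The graph $G'$ has no edge of $R$, so $v\mapsto(\sigma(v),c(v))$ is a proper colouring of $G'$ with at most $34$ colours.
Finally, by (iii) and~(\ref{sparse}),
$$d_{G'}(v)\geq\left\lfloor\frac{d_F(v)}{4}\right\rfloor+\frac{16}{17}\bigl(d(v)-d_F(v)\bigr)>\frac{d(v)}{4}-1.~~\Box$$
\end{proof}

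\subsection{Construction of the other two subgraphs}
\begin{claim}\label{second}
Every $k$-colourable graph $G$ with $\delta(G)\geq 64k+32$ has a decomposition into two locally irregular subgraphs.
\end{claim}
\begin{proof}
Let $c:V\to\{0,\ldots,k-1\}$ be a proper colouring of $G$, let $(\sigma,F)$ be a large cut of $G$,
and put $S:=G-E(F)$ and $p:=2k+1$.
As $p$ is odd, the Chinese Remainder Theorem provides for each vertex $v$ an integer $r(v)$ with
\begin{align*}
d_S(v)+r(v)&\equiv 2c(v)\pmod p,\\
d_F(v)-r(v)&\equiv 2\sigma(v)+1\pmod 4.
\end{align*}
Since $d_F(v)\geq 16p$, we may apply Lemma~\ref{degrees} with $m=4p$ and $R$ edgeless.
It gives a subgraph $F'$ of $F$ in which the degree of each vertex $v$ is congruent to $r(v)$ or $r(v)+1$ modulo $4p$.
The graphs $H_2:=S\cup F'$ and $H_3:=F-E(F')$ partition the edges of $G$, and
\begin{align*}
d_{H_2}(v)&\equiv 2c(v)\ \text{ or }\ 2c(v)+1\pmod p,\\
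d_{H_3}(v)&\equiv 2\sigma(v)\ \text{ or }\ 2\sigma(v)+1\pmod 4.
\end{align*}
Thus $d_{H_2}(v)$ determines $c(v)$, and $d_{H_3}(v)$ determines $\sigma(v)$.
The ends of an edge of $H_2$ differ in $c$, and the ends of an edge of $H_3$ differ in $\sigma$.
Hence both graphs are locally irregular. $\Box$
\end{proof}

\subsection{Conclusion}
Let $\delta(G)\geq 10^4$.
By Claim~\ref{first}, $G$ has a locally irregular subgraph $H_1$ such that $G'=G-E(H_1)$ is $34$-colourable and
$$\delta(G')\geq 2500>2208=64\cdot 34+32.$$
By Claim~\ref{second}, $G'$ decomposes into locally irregular subgraphs $H_2$ and $H_3$.
Then $H_1$, $H_2$, $H_3$ form the required decomposition of $G$. $\Box$

\section{Concluding remarks}
Three subgraphs cannot be replaced by two in Theorem~\ref{main}, as complete graphs show~\cite{BBPW}.
Indeed, any subgraph of $K_k$, $k\geq 2$, has two vertices of equal degree.
They have equal degrees in the complement too, and the edge between them lies in one of the two graphs.
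The same example shows that the degree bound in Claim~\ref{second} is optimal up to a constant factor.
\begin{problem}
What is the least $f(k)$ such that every $k$-colourable graph of minimum degree at least $f(k)$
has a decomposition into two locally irregular subgraphs?
\end{problem}
By the above, $k\leq f(k)\leq 64k+32$ for $k\geq 2$.
Bensmail, Merker and Thomassen~\cite{BMT} proved that two subgraphs suffice for $16$-edge-connected bipartite graphs,
and asked in effect whether $f(2)\leq 3$.

The constants in our proof were chosen for convenience, and $10^4$ is far from the truth if Conjecture~\ref{conj} holds.
A natural next target is the threshold obtained in~\cite{AADR} for the weaker multiset condition.
\begin{problem}
Does every graph of minimum degree at least $10^3$ have a decomposition into three locally irregular subgraphs?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AADR}
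L. Addario-Berry, R.E.L. Aldred, K. Dalal, B.A. Reed,
\emph{Vertex colouring edge partitions}, J. Combin. Theory Ser. B 94 (2005), pp. 237--244.

\bibitem{ADMRT}
L. Addario-Berry, K. Dalal, C. McDiarmid, B.A. Reed, A. Thomason,
\emph{Vertex-colouring edge-weightings}, Combinatorica 27 (2007), pp. 1--12.

\bibitem{ADR}
L. Addario-Berry, K. Dalal, B.A. Reed,
\emph{Degree constrained subgraphs}, Discrete Appl. Math. 156 (2008), pp. 1168--1174.

\bibitem{AW}
N. Alon, F. Wei, \emph{Irregular subgraphs}, Combin. Probab. Comput. 32 (2023), pp. 269--283.

\bibitem{BBPW}
O. Baudon, J. Bensmail, J. Przyby{\l}o, M. Wo\'zniak,
\emph{On decomposing regular graphs into locally irregular subgraphs}, European J. Combin. 49 (2015), pp. 90--104.

\bibitem{BMT}
J. Bensmail, M. Merker, C. Thomassen,
\emph{Decomposing graphs into a constant number of locally irregular subgraphs}, European J. Combin. 60 (2017), pp. 124--134.

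\bibitem{HK}
A.J. Hoffman, J.B. Kruskal, \emph{Integral boundary points of convex polyhedra},
in: Linear Inequalities and Related Systems, Princeton University Press, 1956, pp. 223--246.

\bibitem{KKP}
M. Kalkowski, M. Karo\'nski, F. Pfender,
\emph{Vertex-coloring edge-weightings: Towards the 1-2-3-conjecture}, J. Combin. Theory Ser. B 100 (2010), pp. 347--349.

\bibitem{KLT}
M. Karo\'nski, T. {\L}uczak, A. Thomason,
\emph{Edge weights and vertex colours}, J. Combin. Theory Ser. B 91 (2004), pp. 151--157.

\bibitem{Keusch}
R. Keusch, \emph{A solution to the 1-2-3 conjecture}, J. Combin. Theory Ser. B 166 (2024), pp. 183--202.

\bibitem{LMSS}
C.N. Lintzmayer, G.O. Mota, M. Sambinelli, V.F. dos Santos,
\emph{An 18-colour bound for locally irregular decompositions}, arXiv:2609.09355, 2026.

\bibitem{Lovasz}
L. Lov\'asz, \emph{On decomposition of graphs}, Studia Sci. Math. Hungar. 1 (1966), pp. 237--238.

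\bibitem{LPS}
B. Lu\v{z}ar, J. Przyby{\l}o, R. Sot\'ak,
\emph{New bounds for locally irregular chromatic index of bipartite and subcubic graphs}, J. Comb. Optim. 36 (2018), pp. 1425--1438.

\bibitem{P16}
J. Przyby{\l}o, \emph{On decomposing graphs of large minimum degree into locally irregular subgraphs},
Electron. J. Combin. 23(2) (2016), P2.31.

\bibitem{P24}
J. Przyby{\l}o, \emph{Decomposability of regular graphs to $4$ locally irregular subgraphs}, arXiv:2402.18739, 2024.

\bibitem{SS1}
J. Sedlar, R. \v{S}krekovski, \emph{Remarks on the Local Irregularity Conjecture}, Mathematics 9 (2021), 3209.

\bibitem{SS2}
J. Sedlar, R. \v{S}krekovski, \emph{Local Irregularity Conjecture vs. cacti}, Discrete Appl. Math. 343 (2024), pp. 115--133.
\end{thebibliography}
\end{document}
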